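# A SHORT PROOF THAT $\ell_p$ IS DETERMINED BY ITS UNIFORM STRUCTURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Lindenstrauss and Schechtman proved that a Banach space uniformly homeomorphic to $\ell_p$, $1<p<\infty$, is isomorphic to $\ell_p$. We give a short proof which starts from five textbook facts. The mean ergodic theorem takes the place of ultrapowers and the differentiation of Lipschitz maps, and a truncation argument takes the place of the structure theory of subspaces of $L_p$. The proof applies to every infinite dimensional coarse retract of $\ell_p$. It also gives the theorem of the same authors on finite sums of $\ell_p$ spaces.

## 0. Introduction

Two separable Banach spaces can be uniformly homeomorphic without being isomorphic. Enflo showed that this cannot happen when one of them is $\ell_2$ (see [BeL, Chapter 10] for both facts). After work of Bourgain [Bou] and Gorelik [Gor], Johnson, Lindenstrauss and Schechtman extended Enflo's result as follows [JLS, Theorem 2.1].

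**Theorem.** *Let $1<p<\infty$. Every Banach space uniformly homeomorphic to $\ell_p$ is isomorphic to $\ell_p$.*

For $p\ne2$, their proof combines three results about such a space $X$.

1. $X$ is isomorphic to a complemented subspace of $L_p$. This is due to Ribe [Rib]. The usual proof, by Heinrich and Mankiewicz [HM], passes to ultrapowers, comes down to separable subspaces, differentiates a Lipschitz map on an infinite dimensional space, and linearizes a Lipschitz retraction. Another route is given in [JMS].
2. $X$ does not contain $\ell_2$. This uses approximate midpoints when $p<2$ and the Gorelik Principle when $p>2$.
3. An infinite dimensional complemented subspace of $L_p$ which does not contain $\ell_2$ is isomorphic to $\ell_p$. This is a theorem of Johnson and Odell [JO].

Kalton and Randrianarivony [KR] later replaced the Gorelik Principle in the second step by an argument with iterated weak limits. The resulting proof, the simplest we know of, can be found in [GLZ, section 3.5]; see also the recent book [BaL]. It quotes the first and third steps, where most of the work now lies. We keep the three-step outline, but replace those two steps by short direct arguments.

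In section 1 we factor the identity of $X$ through $L_p$. The increments $f(\cdot+u)-f(\cdot)$ of a map $f:X\to\ell_p$ are treated as vectors of an $L_p$ space on which $X$ acts by translation. Difference quotients at large scales are then ergodic averages, so they converge in norm, and the limit is already linear. Nothing has to be differentiated.

The ingredients of this argument have been used before. The passage from a map to an isometric action is due to Aharoni, Maurey and Mityagin [AMM] and Gromov (see [CTV]) for Hilbert space, and to Naor and Peres [NP] for $L_p$. Rosendal [Ros] carries it out for actions of Banach spaces. The mean ergodic theorem is applied to such actions in [ANT, section 2] to prove nonembeddability. Averaging increments to get a left inverse is an idea of Lindenstrauss [Lin], which we use in Pełczyński's formulation with invariant means (see [BeL, Chapter 7]). We have not seen these ingredients combined to prove Ribe's theorem.

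In section 2 we show that operators from Hilbert space into $X$ are compact if $p<2$, and that operators from $X$ into Hilbert space are compact if $p>2$. The ideas are the known ones: the midpoint argument of Enflo and Bourgain, and the argument of [KR]. Applying them to operators spares us from finding copies of $\ell_2$ in $X$, so no basic sequences, Ramsey theory or Kadec–Pełczyński dichotomy are needed.

In section 3 we turn this compactness into a factorization through $\ell_p$. The statements are special cases of a theorem of Johnson [Joh1], [Joh2], and blocking a martingale decomposition is a familiar device from that work and [JO]. Our estimate comes from cutting a function at two heights, in the spirit of [KP]. It does not use unconditionality of the Haar system or the theory of $\mathcal L_p$ spaces.

Section 4 contains the proof of the Theorem and of its extension to finite sums [JLS, Theorem 2.2]. The other results of [JLS], such as those on $c_0$ and on Tsirelson spaces, are not treated here.

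Spaces are real, and operators are bounded and linear. Beyond elementary functional analysis, the proof of the Theorem uses only the following facts.

**(A) Invariant means** [BeL, Appendix C]. On the bounded real functions on an abelian group there is a positive, translation invariant linear functional $m$ with $m(1)=1$. We write $m_x\phi(x)$ for $m\phi$. If $\phi$ is a bounded function with values in a reflexive space, then $x^*(m\phi)=m(x^*\circ\phi)$ defines a vector $m\phi$ of that space, and $\|m\phi\|\le m_x\|\phi(x)\|$.

**(B) The mean ergodic theorem** [DS, VIII.5]. If $\tau$ is a linear isometry of a reflexive space, then $n^{-1}\sum_{j=0}^{n-1}\tau^jh$ converges in norm for every $h$.

**(C) The Kakutani representation** [LT2, Theorem 1.b.2]. Let $1\le p<\infty$. A Banach lattice in which $\|h+k\|^p=\|h\|^p+\|k\|^p$ for disjoint $h,k\ge0$ is lattice isometric to some $L_p(\mu)$. If it is separable and nonzero, $\mu$ can be taken to be a probability.

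**(D) The Riesz–Thorin theorem** [DS, VI.10]. A linear map which, over the complex scalars, has norm at most $K$ from $L_r(\nu)$ to $L_r(\mu)$ for $r=1$ and $r=2$ has norm at most $K$ for all $1<r<2$.

**(E) Pełczyński's theorem** [LT1, Theorem 2.a.3]. An infinite dimensional complemented subspace of $\ell_p$ is isomorphic to $\ell_p$.

## 1. Linearization by ergodic averages

Call a Banach space $X$ a *coarse retract* of a Banach space $Y$ if there are maps $f:X\to Y$ and $g:Y\to X$ and a constant $C>0$ such that, for all $x,x'\in X$ and $y,y'\in Y$,

$$\|f(x)-f(x')\|\le C(\|x-x'\|+1),\qquad \|g(y)-g(y')\|\le C(\|y-y'\|+1),\tag{1.1}$$

$$\|g(y)-x\|\le C(\|y-f(x)\|+1).\tag{1.2}$$

A uniform homeomorphism $f$ and its inverse $g$ satisfy these conditions. Indeed, (1.1) follows by dividing a segment into short pieces, and (1.2) is the second inequality of (1.1) with $y'=f(x)$.

**Theorem 1.1.** *Let $1<p<\infty$, and let $X\neq\{0\}$ be a coarse retract of $\ell_p$. Then there are a probability $\mu$ and operators $A:X\to L_p(\mu)$ and $B:L_p(\mu)\to X$ with $BA=I_X$. In particular, $X$ is reflexive.*

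We first describe the space in which $A$ takes its values. Fix an invariant mean $m$ on the additive group of $X$. Let $W$ be the vector lattice of all bounded functions $h:X\to\ell_p$, with the lattice seminorm $\|h\|=(m_x\|h(x)\|^p)^{1/p}$. By Hölder's inequality,

$$m_x\|h(x)\|\le\|h\|\le\sup_x\|h(x)\|.\tag{1.3}$$

Let $E$ be the Banach lattice obtained from $W$ by dividing out the functions of seminorm zero and completing. We use the same letter for a function in $W$ and its class in $E$. The identity $\|h\|^p=\|h^+\|^p+\|h^-\|^p$ holds in $W$, hence in $E$. So $E$ is an $L_p$ space by (C), and in particular it is reflexive.

For $u\in X$, the translation $(\tau_uh)(x)=h(x+u)$ induces a lattice isometry of $E$. Define $b(u)\in W$ by

$$b(u)(x)=f(x+u)-f(x).$$

Then

$$b(u+v)=b(u)+\tau_ub(v).\tag{1.4}$$

**Lemma 1.2.** *The limit $Au=\lim_n b(nu)/n$ exists in the norm of $E$ for every $u\in X$. The map $A$ is an isomorphic embedding of $X$ into $E$, and $\tau_vA=A$ for all $v\in X$.*

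**Proof.** By (1.4), $b(nu)=\sum_{j=0}^{n-1}\tau_u^jb(u)$, so the limit exists by (B). Since the left side of (1.4) is symmetric in $u$ and $v$,

$$\tau_vb(nu)-b(nu)=\tau_{nu}b(v)-b(v).$$

The right side is bounded in $n$, so $\tau_vAu=Au$. It follows that

$$\|\tau_{nu}b(nv)/n-Av\|=\|b(nv)/n-Av\|\to0,$$

and then (1.4), applied to $nu$ and $nv$, gives $A(u+v)=Au+Av$.

Use (1.2) with $y=f(x+u)$, once at $x$ and once at $x+u$, to get $\|u\|\le C(\|b(u)(x)\|+2)$. Together with (1.1) and (1.3), this yields

$$C^{-1}\|u\|-2\le\|b(u)\|\le C(\|u\|+1).$$

Hence $C^{-1}\|u\|\le\|Au\|\le C\|u\|$. Being additive and continuous, $A$ is linear. ∎

**Proof of Theorem 1.1.** By Lemma 1.2, $X$ is reflexive. It is also separable: if $D$ is countable and dense in $\ell_p$, then by (1.2) every point of $X$ is within $2C$ of $g(D)$, so $\bigcup_n n^{-1}g(D)$ is dense in $X$.

Let $L$ be the closed sublattice of $E$ generated by $AX$. It is separable, so by (C) we may identify it with $L_p(\mu)$ for a probability $\mu$. The vectors fixed by all translations form a closed sublattice of $E$ containing $AX$. Thus every translation fixes every vector of $L$.

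To construct $B$, define $G:W\to X$ by

$$G(h)=m_x\big[g(f(x)+h(x))-x\big].$$

The function in brackets is bounded, by (1.2). We have

$$\|G(h)-G(h')\|\le C(\|h-h'\|+1),\qquad G(\tau_uh+b(u))=G(h)+u.\tag{1.5}$$

The inequality follows from (1.1) and (1.3). The equality follows from the invariance of $m$, since its left side is $m_x[g(f(x+u)+h(x+u))-x]$.

For each $z\in L$ choose $h_z\in W$ with $\|h_z-z\|\le1$. Let $m'$ be an invariant mean on the additive group of $L$, and put

$$By=m'_z\big[G(h_{z+y})-G(h_z)\big],\qquad y\in L.$$

By (1.5), the expression in brackets has norm at most $C(\|y\|+3)$. The invariance of $m'$ makes $B$ additive. Since $B$ is also bounded on the unit ball, it is an operator from $L$ to $X$.

Now let $u\in X$ and $z\in L$. As $\tau_uz=z$, the distance from $h_{z+Au}$ to $\tau_uh_z+b(u)$ is at most $\|Au-b(u)\|+2$. So (1.5) gives

$$\|G(h_{z+Au})-G(h_z)-u\|\le C(\|Au-b(u)\|+3).$$

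Taking the mean in $z$, we get

$$\|BAu-u\|\le C(\|Au-b(u)\|+3).$$

Replace $u$ by $nu$, divide by $n$ and let $n\to\infty$. The result is $BAu=u$. ∎

## 2. Operators to and from Hilbert space

The next result is a version of Pitt's compactness theorem for coarse retracts of $\ell_p$.

**Theorem 2.1.** *Let $X$ be a coarse retract of $\ell_p$, and let $H$ be a Hilbert space.*

*(i) If $1<p<2$, every operator $S:H\to X$ is compact.*

*(ii) If $2<p<\infty$, every operator $S:X\to H$ is compact.*

In this section, limits of sequences are taken along a fixed free ultrafilter on the natural numbers. Thus every bounded sequence $(y_n)$ in $\ell_p$ has a weak limit $w$. For all $z\in\ell_p$,

$$\lim_n\|y_n-z\|^p=\|w-z\|^p+\lim_n\|y_n-w\|^p.\tag{2.1}$$

This is clear when $w-z$ is finitely supported, and both sides are continuous in $z$.

**Proof of Theorem 2.1.** Suppose that $S$ is not compact. In both cases its domain is reflexive. So the unit ball of the domain contains a weakly null sequence $(v_n)$ with $\|Sv_n\|\ge\delta>0$ for all $n$.

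*Case (i).* Put $F=f\circ S$ and

$$\omega(t)=\sup\{\|F(a)-F(a')\|:\|a-a'\|\le t\}.$$

This is finite by (1.1). Dividing segments shows that $\omega(t)\le(t/s+1)\,\omega(s)$ for $s,t>0$. Therefore $\omega(t)/t$ tends to $\lambda=\inf_{s>0}\omega(s)/s$ as $t\to\infty$.

Let $c=\delta/(2C)$. Fix $s\ge1/c$ and $t>0$, and let $a,u\in H$ with $\|u\|\le t$. Let $w$ be the weak limit of $y_n=F(a+sv_n)$, and put $\rho=\lim_n\|y_n-w\|$. By (1.2), the vector $e=g(w)-Sa$ satisfies

$$\lim_n\|e-sSv_n\|\le C(\rho+1).$$

Since $(Sv_n)$ is weakly null, also $\|e\|\le C(\rho+1)$. Hence $s\delta\le2C(\rho+1)$; that is, $\rho\ge cs-1$.

For large $n$ we have $\|sv_n\pm u\|^2\le t^2+2s^2$. So (2.1) gives, for both signs,

$$\|w-F(a\pm u)\|^p+(cs-1)^p\le\omega\big(\sqrt{t^2+2s^2}\big)^p.$$

For one of the signs, $\|w-F(a\pm u)\|\ge\frac12\|F(a+u)-F(a-u)\|$. Taking the supremum over $a$ and $u$, we obtain

$$\big(\tfrac12\omega(2t)\big)^p+(cs-1)^p\le\omega\big(\sqrt{t^2+2s^2}\big)^p.$$

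Now fix $\varepsilon>0$, set $s=\varepsilon t$, divide by $t^p$ and let $t\to\infty$:

$$\lambda^p+c^p\varepsilon^p\le\lambda^p(1+2\varepsilon^2)^{p/2}\le\lambda^p+2\lambda^p\varepsilon^2.$$

Since $p<2$, this is false for small $\varepsilon$.

*Case (ii).* Put $f_0=f$, and let $f_j(x)$ be the weak limit of $f_{j-1}(x+v_n)$. By induction and the weak lower semicontinuity of the norm, each $f_j$ is well defined and satisfies the first inequality of (1.1). Consequently

$$\|f_{j-1}(x+v_n)-f_j(x)\|\le\lim_l\|f_{j-1}(x+v_n)-f_{j-1}(x+v_l)\|\le3C.$$

Fix $k$, and put $z=f_k(0)$ and $a=Sg(z)$. For every $x\in X$ and $j\geq1$,

$$\lim_n\|f_{j-1}(x+v_n)-z\|^p\le\|f_j(x)-z\|^p+(3C)^p,$$

$$\lim_n\|S(x+v_n)-a\|^2\ge\|Sx-a\|^2+\delta^2.$$

The first inequality comes from (2.1), and the second from expanding the square. Starting at $x_0=0$, we can therefore choose successively $x_i=x_{i-1}+v_{n_i}$, $1\le i\le k$, so that

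$$\|f_{k-i}(x_i)-z\|^p\le i(4C)^p,\qquad \|Sx_i-a\|^2\ge i\delta^2/4.$$

For $i=k$, these inequalities and (1.2) give

$$\tfrac12\delta\sqrt k\le\|S\|\,\|x_k-g(z)\|\le C\|S\|\,(4Ck^{1/p}+1).$$

Since $p>2$, this is false for large $k$. ∎

## 3. Factorization through $\ell_p$

In this section $\mu$ is a probability and $L_r=L_r(\mu)$.

**Proposition 3.1.** *Let $1<q<2$, and let $T$ be an operator on $L_q$ which is compact as an operator from $L_2$ to $L_q$. Then $T$ factors through $\ell_q$.*

The idea is to choose a filtration for which the $n$-th martingale difference of $Ty$ depends, up to a small error, only on the values of $y$ lying between two heights.

**Proof.** All unmarked norms are those of $L_q$. We choose heights $0=M_0<M_1<\cdots$ tending to infinity, and finite algebras $\mathcal F_1\subset\mathcal F_2\subset\cdots$ of measurable sets. Write $P_n$ for the conditional expectation on $\mathcal F_n$, and put $P_0=0$. We require that, for $n\ge0$,

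$$\|(I-P_n)Ty\|\le2^{-n}\quad\text{whenever } |y|\le M_n,\tag{3.1}$$

$$\|P_nT(y1_{\{|y|>M_{n+1}\}})\|\le2^{-n}\quad\text{whenever } \|y\|\le1.\tag{3.2}$$

For $n=0$, (3.1) is trivial. Suppose that $M_n$ and $P_n$ have been chosen. The finite rank operator $P_nT$ is given by integration against finitely many functions $\phi\in L_{q'}$, where $1/q+1/q'=1$. If $\|y\|\le1$, the set $\Omega=\{|y|>M\}$ has measure at most $M^{-q}$, and $|\int_\Omega\phi y\,d\mu|\le\|\phi1_\Omega\|_{q'}$. This tends to zero, uniformly in $y$, as $M\to\infty$. So (3.2) holds for some $M_{n+1}\ge M_n+1$.

Next, the set $\{Ty:|y|\le M_{n+1}\}$ is relatively compact, so it has a finite $2^{-n-2}$-net consisting of simple functions. Let $\mathcal F_{n+1}$ be generated by these functions and the earlier algebras. Then (3.1) holds for $n+1$, which completes the construction.

For $n\ge1$ put

$$D_n=P_n-P_{n-1}=P_n(I-P_{n-1})=(I-P_{n-1})P_n.$$

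Given $y$ with $\|y\|\le1$, let $\Omega_n=\{M_{n-1}<|y|\le M_{n+1}\}$ and write

$$y=y1_{\{|y|\le M_{n-1}\}}+y1_{\Omega_n}+y1_{\{|y|>M_{n+1}\}}.$$

Applying (3.1) to the first term and (3.2) to the third, we get

$$\|D_nTy\|\le2^{1-n}+2\|T\|\,\|y1_{\Omega_n}\|+2^{1-n}.$$

No point lies in more than two of the sets $\Omega_n$. Hence

$$\Big(\sum_n\|D_nTy\|^q\Big)^{1/q}\le4+4\|T\|.$$

Thus $Uy=(D_nTy)_{n\ge1}$ defines an operator from $L_q$ into $Z=\big(\sum_nL_q(\mathcal F_n)\big)_{\ell_q}$. Since the algebras $\mathcal F_n$ are finite, $Z$ is isometric to $\ell_q$.

To return from $Z$ to $L_q$, consider the inequality

$$\Big\|\sum_nD_nh_n\Big\|_r\le2\Big(\sum_n\|h_n\|_r^r\Big)^{1/r}$$

for finite sequences $(h_n)$ in real or complex $L_r$. It holds for $r=1$ by the triangle inequality and for $r=2$ by orthogonality. By (D), with $\nu$ the product of $\mu$ and counting measure, it holds for $r=q$. So $V(h_n)=\sum_nD_nh_n$ defines an operator from $Z$ to $L_q$.

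If $y$ is bounded, then $VUy=\lim_nP_nTy=Ty$ by (3.1). By density, $VU=T$. ∎

**Corollary 3.2.** *Let $2<p<\infty$, and let $T$ be an operator on $L_p$ which is compact as an operator from $L_p$ to $L_2$. Then $T$ factors through $\ell_p$.*

**Proof.** Let $q$ be conjugate to $p$. The adjoint of the inclusion $L_p\subset L_2$ is the inclusion $L_2\subset L_q$. So Proposition 3.1 applies to $T^*$, which therefore factors through $\ell_q$. Take adjoints again. ∎

## 4. Uniform homeomorphs of $\ell_p$ and of finite sums

A space uniformly homeomorphic to $\ell_p$ is a coarse retract of $\ell_p$. It is infinite dimensional, because it is not locally compact. So the Theorem of the introduction is contained in the following statement.

**Theorem 4.1.** *Let $1<p<\infty$. Every infinite dimensional coarse retract $X$ of $\ell_p$ is isomorphic to $\ell_p$.*

**Proof.** Take $A$ and $B$ from Theorem 1.1. If $p=2$, then $A$ embeds the separable space $X$ into a Hilbert space, and we are done.

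Otherwise, consider the operator $T=AB$ on $L_p(\mu)$. By Theorem 2.1, $B$ is compact on $L_2(\mu)$ if $p<2$, and $A$ is compact into $L_2(\mu)$ if $p>2$. By Proposition 3.1 or Corollary 3.2, $T$ factors through $\ell_p$, and hence so does $I_X=BTA$. Thus $X$ is isomorphic to a complemented subspace of $\ell_p$, and (E) completes the proof. ∎

The same arguments give [JLS, Theorem 2.2]. As in that paper, (E) is replaced by the theorem of Edelstein and Wojtaszczyk [EW] (see also [LT1, section 2.c]): an infinite dimensional complemented subspace of $\ell_{p_1}\oplus\dots\oplus\ell_{p_N}$, where $1\le p_k<\infty$, is isomorphic to the sum of some of these summands.

**Theorem 4.2.** *Let $p_1,\dots,p_N$ be distinct numbers, all in $(1,2)$ or all in $(2,\infty)$. Every Banach space $X$ uniformly homeomorphic to $Y=\ell_{p_1}\oplus\dots\oplus\ell_{p_N}$ is isomorphic to $Y$.*

**Proof.** Let $r$ be the $p_k$ closest to $2$, and norm $Y$ as an $\ell_r$-sum.

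In section 1, construct a lattice $E_k$ from each $\ell_{p_k}$, and let $E$ be their $\ell_1$-sum. For bounded functions $h:X\to Y$, (1.3) holds with an extra factor $N$ on the right, so Lemma 1.2 remains valid. Let $L$ be the direct sum of the closed sublattices of the $E_k$ generated by the components of $AX$. The construction of $B$ is unchanged. We conclude that $X$ is reflexive, and that there are probabilities $\mu_k$ and operators

$$A_k:X\to L_{p_k}(\mu_k),\qquad B_k:L_{p_k}(\mu_k)\to X,\qquad \sum_{k=1}^NB_kA_k=I_X.$$

Next apply (2.1) in each summand of $Y$, and recall that $(\alpha^s+\beta^s)^{1/s}$ is nonincreasing in $s$. This shows that (2.1) holds in $Y$, with exponent $r$, as the inequality "$\ge$" if $r<2$ and as "$\le$" if $r>2$. These are the inequalities used in cases (i) and (ii) of Theorem 2.1, respectively. So that theorem holds for $X$, with $r$ in place of $p$. By section 3, $A_kRB_k$ factors through $\ell_{p_k}$ for every operator $R$ on $X$.

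Now expand

$$I_X=\Big(\sum_{k=1}^NB_kA_k\Big)^{N+1}.$$

In each term some index $k$ occurs twice, so the term contains a factor $A_kRB_k$ and factors through $\ell_{p_k}$. As $Y\oplus Y$ is isomorphic to $Y$, it follows that $I_X$ factors through $Y$. By [EW], $X$ is isomorphic to $Y_J=\bigoplus_{k\in J}\ell_{p_k}$ for some nonempty $J\subset\{1,\dots,N\}$.

Then $Y$ is uniformly homeomorphic to $Y_J$, so by what we have just proved, $I_Y$ factors through $Y_J$. But for $j\notin J$, every operator from $\ell_{p_j}$ to $Y_J$ is strictly singular [LT1, section 2.c]. Hence $J=\{1,\dots,N\}$. ∎

## 5. Problems

We mention where the method stops on two of the questions in [JLS, section 8].

(1) *Is $\ell_1$ determined by its uniform structure?* For $p=1$ the lattice $E$ is not reflexive, so (B) no longer gives the limit in Lemma 1.2. Moreover, the means which define $G$ and $B$ then take their values, a priori, only in $X^{**}$.

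(2) *Is $\ell_p\oplus\ell_2$, $1<p\ne2<\infty$, determined by its uniform structure?* Section 1 shows that the identity of a uniform homeomorph factors through $L_p\oplus L_2$. However, the compactness statements of section 2 fail for $\ell_p\oplus\ell_2$ itself, so section 3 cannot be applied as it stands.
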